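# Even rainbow cycles via eigenvalues: a short proof of the Czygrinow–Molla–Nagle–Oursler theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czygrinow, Molla, Nagle and Oursler proved that, for fixed even $\ell\ge4$ and large $n$, minimum colour degree $(n+5)/3$ forces a rainbow $\ell$-cycle, and that $(1/3-\alpha)n$ suffices when $3\mid\ell$. We give a short, self-contained proof, with $\alpha=1/300$. An eigenvalue calculation replaces the regularity lemma and the combinatorial stability argument. The method also proves their companion theorem on directed cycles.

## 1. Introduction

Let $G$ be a graph with an edge-colouring $c$. A subgraph is *rainbow* if its edges have distinct colours. The *minimum colour degree* $\delta^c(G)$ is the least number of distinct colours seen at a vertex. We prove the main theorem of [1] (Theorem 1.2 there).

**Theorem 1.** *Let $\ell\ge4$ be even and let $n\ge n_0(\ell)$. An edge-coloured graph $G$ on $n$ vertices contains a rainbow $\ell$-cycle if*
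$$\delta^c(G)\ge\begin{cases}0.33\,n&\text{when }3\mid\ell,\\ (n+5)/3&\text{when }3\nmid\ell.\end{cases}$$

In [1] the first bound is $(1/3-\alpha)n$ for an unspecified absolute constant $\alpha>0$, and the second is shown to be best possible. The proof of Theorem 1 occupies Sections 2–5. Section 6, which is not needed for it, proves the companion result [1, Theorem 1.4].

**Theorem 2.** *Let $\ell\ge4$ and $n\ge n_0(\ell)$. Every oriented graph on $n$ vertices with minimum outdegree at least $(n+1)/3$ contains a directed $\ell$-cycle.*

**Previous work.** Li [2] proved that $\delta^c(G)\ge(n+1)/2$ forces a rainbow triangle. Kelly, Kühn and Osthus [3] proved Theorem 2 when the indegrees also satisfy the bound.

To my knowledge, [1] contains the only previous proof of Theorem 1. It uses the directed regularity lemma, the theorem of [3], a theorem of Ji, Wu and Song [4], and stability for $K_4$-free graphs. These are followed by a long analysis of the extremal case. Recent related work also relies on regularity. Czygrinow and Parvatikar [5] treat triangle-free graphs, and Grzesik, Jaworska and Kuc [6] determine the outdegree threshold for long directed cycles of length divisible by 3.

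**What is new.** Apart from the explicit constant, which is not claimed to be optimal, the contribution is the proof. It has three steps.

1. In a digraph associated with a counterexample, the eigenvalues force almost every 2-walk to close into a triangle.
2. Averaging then gives three vertex classes and the colours between them.
3. Three neighbourhoods, one from each class, overlap in at most one vertex, so they do not fit into $G$.

None of the results above is used. Beyond elementary analysis and linear algebra we need only Schur's inequality: the eigenvalues of a square matrix $M$ satisfy $\sum|\lambda|^2\le\sum|M_{uv}|^2$. It follows at once from unitary triangularisation.

**Credit.** The associated digraph, Lemma 3(a) for directed cycles, primary colours, and the greedy closing of paths come from [1]. The short forbidden paths in Section 5 also have counterparts there. Eigenvalues were used to count cycles in tournaments in [7, 8].

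## 2. Set-up

Suppose that Theorem 1 fails for some $\ell$. Then there is a sequence of counterexamples $G$ with $n\to\infty$. Asymptotic notation refers to this sequence and is uniform over vertices. "Almost all" means a proportion $1-o(1)$. All congruences are modulo 3.

Put $d=\lceil0.33n\rceil$ if $\ell\equiv0$. Otherwise put $d=\lceil(n+2)/3\rceil$, so that $\delta^c(G)\ge d+1$.

At each vertex choose $d$ edges of distinct colours and direct them away from that vertex. This gives a digraph $D$ with all outdegrees equal to $d$. An edge may be chosen at both ends.

**Lemma 3.**

(a) *Let $F$ be an orientation of the $\ell$-cycle. Only $O(n^{\ell-1})$ homomorphisms $F\to D$ are non-injective or give the same colour to two arcs of $F$ with different heads.*

(b) *If $k\ge2$ divides $\ell$, then $D$ has $o(n^k)$ closed $k$-walks.*

*Proof.* (a) There are $O(n^{\ell-1})$ non-injective maps. Take two arcs of $F$ with different heads. One of them, say $xy$, has its head $y$ outside the other. Fix the images of all vertices except $y$. This determines the colour of the other arc, and at most one arc leaving the image of $x$ has that colour.

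(b) Since $G$ has no rainbow $\ell$-cycle, (a) shows that the directed $\ell$-cycle has homomorphism density $O(1/n)$ in $D$. Let $\tau$ be the density of the directed $k$-cycle. By Jensen's inequality, replacing a vertex of a loopless digraph by $\ell/k$ twins turns a density $\theta$ into one that is at least $\theta^{\ell/k}$. Doing this at all $k$ vertices of the $k$-cycle gives a digraph containing a directed $\ell$-cycle. Hence $\tau^{(\ell/k)^k}=O(1/n)$. ∎

## 3. Eigenvalues

Let $M$ be the adjacency matrix of $D$ divided by $d$, so that $d^k\operatorname{tr}M^k$ counts closed $k$-walks. One eigenvalue of $M$ is 1. List the others as $\lambda_1,\lambda_2,\dots$ in order of non-increasing modulus, and pad the list with zeros. Schur's inequality and Lemma 3(b) with $k=2$ give
$$1+\sum|\lambda_j|^2\le n/d,\qquad 1+\sum\lambda_j^2=o(1).\tag{1}$$

Pass to a subsequence on which every $\lambda_j$ converges, say to $z_j=a_j+\mathrm ib_j$. The non-real $z_j$ come in conjugate pairs. Since $|\lambda_j|^2\le3/j$, dominated convergence gives, for $k\ge3$,
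$$t_k:=1+\sum z_j^k=\lim\operatorname{tr}M^k\ge0.$$
By Lemma 3(b), $t_k=0$ whenever $k\mid\ell$.

Put $\beta=\lim n/(4d)$. Adding and subtracting the two relations in (1) gives
$$\sum a_j^2\le2\beta-1,\qquad\sum b_j^2\le2\beta.\tag{2}$$
Write $\sum'$ for a sum over the indices with $b_j>0$. Then $\sum'a_j^2\le\beta-\frac12$ and $\sum'b_j^2\le\beta$.

**Proposition 4.** *We have $\ell\not\equiv0$ and $t_3=3$.*

*Proof.* Suppose first that $6\mid\ell$. Real terms contribute non-negatively to $t_6$, and
$$\operatorname{Re}(a+\mathrm ib)^6=15a^2\big(b^2-\tfrac12a^2\big)^2-\tfrac{11}4a^6-b^6.$$
As $\beta<0.76$, we get the contradiction
$$0=t_6\ge1-\tfrac{11}2(0.26)^3-2(0.76)^3>0.$$

So $\ell\not\equiv0$ and $\beta=3/4$. By (2), $\sum|z_j|^2\le2$, each real $z_j$ has $z_j^2\le\frac12$, and each non-real $z_j$ satisfies
$$|a_j|\le\tfrac12,\qquad|b_j|\le\tfrac{\sqrt3}2.\tag{3}$$
It suffices to prove $|z_1|=1$. For then $z_1=(\pm1\pm\mathrm i\sqrt3)/2$, and its conjugate is the only other nonzero term. Thus $t_3\in\{3,-1\}$, and we know $t_3\ge0$. The following two cases cover all even $\ell\not\equiv0$.

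**Case 1: $4\mid\ell$.** Since $\operatorname{Re}(a+\mathrm ib)^4=(b^2-3a^2)^2-8a^4$,
$$0=t_4\ge1-16\sum\nolimits'a_j^4+2\sum\nolimits'(b_j^2-3a_j^2)^2.$$
As $\sum'a_j^2\le\frac14$, some $j$ must have $a_j^2=\frac14$ and $b_j^2=\frac34$. Hence $|z_1|=1$.

**Case 2: $\ell\ge10$.** From $t_\ell=0$ we get $1\le\sum|z_j|^\ell\le2|z_1|^{\ell-2}$. Thus
$$|z_1|=e^{-\sigma},\qquad 0\le\sigma\le\frac{\log2}{\ell-2}<0.09.$$
In particular $z_1$ is not real. The squared moduli of the terms other than $z_1,\bar z_1$ sum to at most $2-2e^{-2\sigma}\le4\sigma$. Put $w=-|a_1|+\mathrm i|b_1|$. Since $8$ and $\ell$ are even, $t_8\ge0$ and $t_\ell=0$ give
$$-2\operatorname{Re}w^8\le1+(4\sigma)^4,\qquad-2\operatorname{Re}w^\ell\ge1-(4\sigma)^5.\tag{4}$$
We now deduce $\sigma=0$ by a concavity argument, which makes no further use of the parity of $\ell$.

Write $w=e^{-\sigma+\mathrm i(2\pi/3+\psi)}$ with $-\pi/6\le\psi\le\pi/3$. Then (3) reads
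$$\sigma\ge\log\big(2\cos(\tfrac\pi3-\psi)\big),\qquad\sigma\ge\log\big(\tfrac2{\sqrt3}\cos(\tfrac\pi6+\psi)\big).$$
Both right sides are concave and vanish at $\psi=0$. The first exceeds $|\psi|/4$ at $\psi=\pi/3$, and the second does so at $\psi=-\pi/6$. Hence $|\psi|\le4\sigma$, and so $\ell|\psi|\le5\log2<7\pi/6$.

Put $(k,\varphi)=(1,\psi)$ if $\ell\equiv1$, and $(k,\varphi)=(8,-\psi)$ if $\ell\equiv2$. The function
$$h(s)=2e^{-\sigma s}\cos(\pi/3-\varphi s)$$
equals $-2\operatorname{Re}w^s$ at $s=k$ and at $s=\ell$. The angle $\pi/3-\varphi\ell$ lies in $(-5\pi/6,3\pi/2)$ and has positive cosine by (4). It therefore lies in $(-\pi/2,\pi/2)$, so $h>0$ on $[0,\ell]$.

Let $g=\log h$. By (3), (4) and $\sigma<0.09$,
$$g(k)/k\le32\sigma^4,\qquad g(\ell)/\ell\ge-10\sigma^4.$$
Also $g(0)=0$, $g'(0)=\sqrt3\varphi-\sigma$ and $g''\le-\varphi^2$. Thus $g(s)+\varphi^2s^2/2$ is concave and vanishes at 0, so $g(s)/s+\varphi^2s/2$ is non-increasing. Compare its value at $\ell$ with its limit at $0$ and with its value at $k\le\ell-3$. This gives
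$$\sqrt3\varphi-\sigma\ge-10\sigma^4,\qquad\tfrac32\varphi^2\le42\sigma^4.$$
Hence $\sigma\le10\sigma^2+10\sigma^4$. As $\sigma<0.09$, this forces $\sigma=0$. ∎

This proves Theorem 1 when $3\mid\ell$. From now on $\ell\not\equiv0$ and $d=(1/3+o(1))n$.

## 4. Three classes and their colours

Class indices are taken in $\mathbb Z_3$.

**Proposition 5.** *There are disjoint sets $A_0,A_1,A_2$, each of size $(1/3+o(1))n$, a "primary colour" $p(v)$ for each $v\in A=A_0\cup A_1\cup A_2$, and an integer $m=o(n)$ with $m>2\ell$, such that the following hold. Write $u\Rightarrow v$ if $uv$ is an edge of colour $p(v)$.*

(i) *The map $p$ is injective on each $A_i$.*

(ii) *If $v\in A_i$, then $u\Rightarrow v$ for all but at most $m$ vertices $u\in A_{i-1}$, and $v\Rightarrow w$ for all but at most $m$ vertices $w\in A_{i+1}$.*

*Proof.* Call a walk $u\to v\to y$ in $D$ *open* if $y\not\to u$. There are $nd^2$ walks of length 2. As $t_3=3$, there are $(3+o(1))d^3=nd^2-o(n^3)$ closed 3-walks. So only $o(n^3)$ walks are open.

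Suppose that $u\to v$, $u\to x$ and $v\to y$, but $x\not\to y$. Then $u\to v\to y$ or $y\to u\to x$ is an open walk. So there are $o(n^4)$ such quadruples.

Average over the $\Theta(n^3)$ directed triangles, noting that each arc $uv$ lies in at most $n$ of them. We find a triangle $v_0v_1v_2$ whose out-neighbourhoods $B_i=N_D^+(v_i)$ have this property: for each $i$, almost all pairs in $B_i\times B_{i+1}$ are arcs. Since $D$ has $o(n^2)$ directed 2-cycles, $|B_i\cap B_{i+1}|=o(n)$. Remove these intersections to make the $B_i$ disjoint.

Fix $i$, and choose $r\in\{1,2\}$ with $r\equiv\ell-r$. Orient the $\ell$-cycle as two directed paths, of lengths $r$ and $\ell-r$, from a source to a sink. Label its vertices by $\mathbb Z_3$ so that labels increase by 1 along arcs and the sink has label $i$.

Map each vertex with label $j$ independently to a uniformly random vertex of $B_j$. With probability $1-o(1)$ we get an injective homomorphism to $D$ in which, by Lemma 3(a), only the two arcs at the sink can share a colour. They must share it, since $G$ has no rainbow $\ell$-cycle.

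So for almost all $(u^*,u,v)\in B_{i-1}\times B_{i-1}\times B_i$, the pairs $u^*v$ and $uv$ are arcs of the same colour. Fix $u^*$ for which this holds for almost all $(u,v)$. Keep in $B_i$ only the out-neighbours $v$ of $u^*$, and put $p(v)=c(u^*v)$. Then $p$ is injective on $B_i$, and $u\Rightarrow v$ for almost all $(u,v)\in B_{i-1}\times B_i$.

Do this for each $i$. At most $\varepsilon n^2$ pairs fail, where $\varepsilon=o(1)$. Deleting the $o(n)$ vertices that lie in more than $\sqrt\varepsilon\,n$ failing pairs leaves the required sets $A_i$. ∎

## 5. The exact count

Say that a vertex of $G$ has *type $j$* if its edges to $A_{j+1}$ carry at least $2m$ colours. A vertex may have several types. It has at least one, because only $o(n)$ vertices lie outside $A$. By Proposition 5, every vertex of $A_j$ has type $j$.

A path is *admissible* if it starts at some $u\in A$, is rainbow, and avoids the colour $p(u)$.

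**Lemma 6.** *An admissible path with $k\le\ell-2$ edges that starts in $A_i$ does not end at a vertex of type $i+k-\ell$.*

*Proof.* Suppose that such a path starts at $u$. An admissible path with fewer than $\ell$ edges that ends at a vertex of type $j$ has at least $2m-2\ell>m$ admissible extensions by one edge into $A_{j+1}$. Extend in this way $\ell-k-1\ge1$ times. The last new vertex $y$ lies in $A_{i-1}$, and by Proposition 5(ii) we can choose it with $y\Rightarrow u$. This closes a rainbow $\ell$-cycle. ∎

Define
$$U_j=\{\text{vertices of type }j\text{ but not of type }j-\ell\},\qquad P_j=\{\text{vertices whose only type is }j\}.$$
Then $P_j\subseteq U_j$. The $U_j$ are disjoint, since distinct residues differ by $\pm\ell$.

For $u\in A_i$, fix a set $N(u)$ of $d$ neighbours joined to $u$ in distinct colours other than $p(u)$. By Lemma 6, none of them has type $i+1-\ell$. Therefore
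$$X(u):=N(u)\setminus U_{i+1}\subseteq P_{i+1+\ell}.\tag{5}$$

**Lemma 7.**

(a) *If $\ell\equiv1$ and $x\in P_{i-1}$, then $x\Rightarrow v$ for almost all $v\in A_i$.*

(b) *For each $i$ there is a colour $\gamma_i$ such that almost every $u\in A_i$ has either $X(u)=\emptyset$, or $X(u)=\{x\}$ with $c(ux)=\gamma_i$.*

*Proof.* By symmetry take $i=0$. When $\ell\equiv1$, we have:

$(*)$ There is no admissible path $uxu'y$ with $u\in A_0$, $y$ of type 2, and $y\Rightarrow u$.

For $\ell=4$ such a path closes to a rainbow 4-cycle. For $\ell\ge7$ it contradicts Lemma 6.

(a) The vertex $x\in P_2$ sees only $o(n)$ colours on edges to vertices outside $A_0$. So it is the centre of a rainbow star whose leaves are almost all of $A_0$. Suppose that four leaves $v$ have $c(xv)\ne p(v)$, and fix one such $v$. At most one leaf $v'$ has $p(v')=c(xv)$, and at most one has $c(xv')=p(v)$. So for one of the other three leaves $v'$, the colours $p(v),c(xv),c(xv'),p(v')$ are distinct. Choose $y\in A_2\setminus\{x\}$ with $y\Rightarrow v$ and $y\Rightarrow v'$. Then $vxv'y$ contradicts $(*)$.

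(b) For each $u\in A_0$ take $\min(2,|X(u)|)$ pairs $(u,x)$ with $x\in X(u)$, and let $E$ be the set of all these pairs. All but $o(n^2)$ choices of $(u,x),(u',x')\in E$ satisfy
$$u\notin\{u',x'\},\quad u'\ne x,\quad c(ux)\ne p(u'),\quad c(u'x')\ne p(u),$$
and, when $\ell\equiv1$, also $x\Rightarrow u'$ and $x'\Rightarrow u$. Indeed, for each condition, fixing one of the two pairs excludes only $o(n)$ choices of the other.

We claim that every such choice has $c(ux)=c(u'x')$. Otherwise $p(u),c(ux),p(u'),c(u'x')$ are distinct, and there are three possibilities.

- If $\ell\equiv1$, then $x'$ has type 2, and $x\ne x'$ because $c(ux)\ne p(u)=c(ux')$. So $uxu'x'$ contradicts $(*)$.
- If $\ell\equiv2$ and $x=x'$, then $uxu'$ contradicts Lemma 6.
- If $\ell\equiv2$ and $x\ne x'$, then $x$ and $x'$ have type 0. As in Lemma 6, greedily choose $y\in A_1$ and $z\in A_2$ so that $z\Rightarrow u'$ and $uxyzu'x'$ is admissible. This contradicts Lemma 6, since $\ell\ge8$.

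It follows that all but $o(n)$ members of $E$ have the most frequent colour, which we call $\gamma_0$. A vertex with $|X(u)|\ge2$ contributes two members of different colours. This proves (b). ∎

Call the vertices described in Lemma 7(b) *typical*. Applying (5) to a typical vertex of each class gives
$$|U_j|\ge d-1\quad\text{for every }j.\tag{6}$$

**Lemma 8.** *If $|U_{i+2+\ell}|<d$, then $X(u)\cap N(v)=\emptyset$ for almost all $(u,v)\in A_i\times A_{i+\ell}$.*

*Proof.* Take $i=0$. Call a typical $u\in A_0$ *crowded* if $X(u)=\{x\}$ and $x\in N(v)$ for at least four vertices $v\in A_\ell$. It suffices to show that only $o(n)$ vertices are crowded. Fix such $u$ and $x$, and put $C=\{\gamma_0,p(u)\}$. First we note:

$(\dagger)$ If $v\in A_\ell$ is adjacent to $x$ and $p(v)\notin C\cup\{c(xv)\}$, then $c(xv)\in C$.

Otherwise $uxv$ is admissible, and so is $uxvw$ for a suitable $w\in A_{\ell-1}$ with $w\Rightarrow v$. The first path contradicts Lemma 6 if $\ell\equiv1$, and the second does if $\ell\equiv2$.

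Among the four vertices in the definition of crowded, two, say $v$ and $v'$, have primary colours outside $C$. By $(\dagger)$, $c(xv),c(xv')\in C$.

Now let $xy$ be any edge with $c(xy)\notin C$. Then $uxy$ is admissible. So is at least one of $vxy$ and $v'xy$, since $p(v)\ne p(v')$. By Lemma 6, $y$ has neither type $2-\ell$ nor type 2. Thus
$$c(xy)\notin C\quad\Longrightarrow\quad y\in P_{2+\ell}\subseteq U_{2+\ell}.\tag{7}$$
But $x$ sees at least $d+1$ colours and $|U_{2+\ell}|\le d-1$. So at least two colours seen at $x$ are missing from the edges between $x$ and $U_{2+\ell}$. By (7), the set of missing colours is exactly $C$.

Suppose $\ell\equiv1$. By Lemma 6, all edges from $u$ to $A_0$ have colour $p(u)$. Hence $u$ does not have type 2, and $u\in U_0=U_{2+\ell}$. Then $\gamma_0=c(xu)$ is not missing. So there are no crowded vertices.

Suppose $\ell\equiv2$. The vertex $x$ determines the set $C$ of missing colours, hence $p(u)$, hence $u$. It remains to show that there are only $o(n)$ possibilities for $x$. As $x\in P_0$, either $x\notin A$ or $x\in A_0$. In the latter case, apply $(\dagger)$ to some $v\in A_2$ with $v\Rightarrow x$ and $p(v)\notin C\cup\{p(x)\}$. We get $p(x)\in C$, so $p(x)=\gamma_0$, and this holds for at most one $x\in A_0$. ∎

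**Proof of Theorem 1.** We have $n\le3d-2$, so by (6) at least two of the $U_j$ have fewer than $d$ vertices. By Lemmas 7 and 8 we can choose typical vertices $u_i\in A_i$ such that $X(u_i)\cap N(u_{i+\ell})=\emptyset$ for two values of $i$. For the third value this intersection has at most one element. By (5), these intersections are the only overlaps among the three sets $N(u_i)$. Therefore
$$n\ge|N(u_0)\cup N(u_1)\cup N(u_2)|\ge3d-1,$$
a contradiction. ∎

## 6. Proof of Theorem 2

Take a sequence of counterexamples $H$ with $n\to\infty$. Repeatedly deleting vertices of indegree zero preserves all remaining outdegrees, so we may assume there are none. Put $d=\lceil(n+1)/3\rceil$, so $n\le3d-1$. Let $D$ be a spanning subgraph of $H$ with all outdegrees $d$.

### The case $\ell=5$

This is a condensed form of an argument in [1, Section 3]. Let $v$ have maximum indegree $\Delta\ge d$ in $D$, and let $R$ be its in-neighbourhood.

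We claim that if $S=N_D^+(y)$ is disjoint from $R$, then there is a 4-walk from $y$ to $v$. A vertex with $k$ in-neighbours in $S$ has at most $d-k$ out-neighbours in $S$, hence at least $k$ outside $S$. So at least $d^2$ arcs go from out-neighbours of $S$ to vertices outside $S$. They have at least $d^2/\Delta$ distinct heads. Since $d+d^2/\Delta+\Delta\ge3d>n$, one head lies in $R$. This proves the claim.

Let $S_k$ be the set of ends of $k$-walks from $v$, so $|S_k|\ge d$. A closed 5-walk in an oriented graph is a cycle, so $D$ has none. Thus every vertex of $S_1$ has an out-neighbour in $R$, by the claim, and no vertex of $S_3$ has one. In particular $S_1\cap S_3=\emptyset$.

Since $|R\cup S_1|+d>n$, each vertex of $S_3$ has an out-neighbour in $S_1$, and hence a 3-walk to $v$. So $S_2\cap S_3=\emptyset$, which also forces $S_1\cap S_2=\emptyset$. Then $n\ge3d$, a contradiction.

### The eigenvalues when $\ell\ne5$

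Following Li [2], colour each arc of $H$ by its head. The resulting coloured graph $G$ has $\delta^c(G)\ge d+1$ and no rainbow $\ell$-cycle. Lemma 3 applies, and (1) holds because $D$ has no 2-cycles. Here $\beta=3/4$.

We claim that Proposition 4 still holds. For even $\ell$ its proof is unchanged, so let $\ell\ge7$ be odd. Put
$$r=|z_1|^2,\qquad s=1-r,\qquad q=2|a_1|.$$
As before, $1\le2r^{(\ell-2)/2}$. So $r>3/4$ and $z_1$ is non-real. By (2) and (3),
$$1-4s\le q^2\le1,\qquad|t_k-1-2\operatorname{Re}z_1^k|\le(2s)^{k/2}\quad(k\ge3).\tag{8}$$
In particular $2r^{\ell/2}+(2-2r)^{\ell/2}\ge1$. The left side is convex in $r$. It is less than 1 at $r=0.75$ and $r=0.8$, and also at $r=0.84$ if $\ell\ge9$. So $r>0.8$, and $r>0.84$ if $\ell\ge9$.

If $r\ge0.84$, then $0.6\le q\le1$. Hence $|2\operatorname{Re}z_1^3|=q(3r-q^2)>1.2$, while $(2s)^{3/2}<0.2$. The sign of $\operatorname{Re}z_1^3$ is opposite to that of $a_1$. So (8) and $t_3\ge0$ force $a_1<0$ and $t_3>2$.

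For $\ell\ge9$ this gives $3\nmid\ell$, so $\ell\ge11$. It also gives $w\in\{z_1,\bar z_1\}$, so (4) holds and Case 2 of Proposition 4 applies.

For $\ell=7$, (8) and $s<0.2$ give
$$1-1.02s^2\le-2\operatorname{Re}z_1^7=\operatorname{sgn}(a_1)\big(7qr(r-q^2)^2-q^7\big).\tag{9}$$

Suppose $a_1>0$, so $r<0.84$. On the range of $q$ in (8) we have $q^2>r/5$, so $q(r-q^2)^2$ first decreases and then increases. It is therefore at most $\max(9s^2\sqrt{1-4s},\,s^2)\le0.161$. The right side of (9) is then below $0.95$, while the left side is above $0.95$.

So $a_1<0$. If $q^2\le1-s/2$, the right side of (9) is at most $1-s/2$. Otherwise $q>0.9$ and $q^2-r>s/2$, so it is at most $1-1.26s^2$. Either way $s=0$, that is, $|z_1|=1$. This proves the claim.

### The final count

Proposition 5 and Lemmas 6–8 did not use $n\le3d-2$. They used the parity of $\ell$ only to bound the number of 2-cycles and to exclude $\ell=5$. So they apply here.

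The construction gives $p(v)=v$. Thus $u\Rightarrow v$ means that $uv$ is an arc of $H$, each $N(u)$ consists of out-neighbours of $u$, and directed paths starting in $A$ are admissible.

Since $n\le3d-1$, we may assume $|U_1|<d$. Then every typical $u\in A_0$ has $X(u)=\{x\}$, where $x$ is the fixed vertex $\gamma_0$.

If $\ell\equiv1$, then $x\in P_2$. By Lemma 7(a), $x$ sends an arc back to some typical $u\in A_0$. This is impossible in an oriented graph.

If $\ell\equiv2$, then $x\in P_0$. Suppose that $v\in A_2$ and $y\in X(v)$. Then $y\in P_2$ sends arcs to almost all of $A_0$, including a typical vertex $u$. The directed path $vyux$ contradicts Lemma 6. Hence $N(v)\subseteq U_0$ for all $v\in A_2$, and $|U_0|\ge d$.

By the same argument with the indices shifted, $|U_2|<d$ would imply $|U_1|\ge d$. So $|U_2|\ge d$. Now (6) and $n\le3d-1$ give $|U_0|=d$. Therefore $x\in U_0=N(v)$ for every $v\in A_2$, which contradicts Lemma 8 with $i=0$. ∎
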